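\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SG}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\bar t}
\newcommand{\ox}{\bar x}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Graph}{Graph}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{Step #1:} \emph{#2.}\ }

\title{A Short Proof of the Structure Theorem\\
for BV Entropy Solutions\\
of Hyperbolic Systems of Balance Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

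\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Ancona, Caravenna and Marson on the global structure of BV entropy solutions to strictly hyperbolic balance laws whose fields are piecewise genuinely nonlinear or linearly degenerate. The main observation is that $L^1$ stability and translation invariance make the flux in the frame of a jump continuous at that jump, with countably many exceptions. No interaction measures and no approximate shock curves are needed. Front tracking is used once, to show that a contact discontinuity does not spread.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification:} 35L65, 35L67, 35B65

\tableofcontents

\section{Introduction}

We study solutions with small total variation of a system of $N$ balance laws on the line,
\begin{equation}\label{eq:sys}
u_t+F(u)_x=g(u),\qquad u(0,x)=\bar u(x).
\end{equation}
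The flux $F$ is smooth and the source $g$ is Lipschitz continuous near the origin of $\R^N$. The matrix $A=DF$ has real eigenvalues $\lambda_1<\dots<\lambda_N$, with smooth right and left eigenvectors satisfying $l_i\cdot r_j=\delta_{ij}$. As in~\cite{ACM}, the entropy solution is the trajectory of the vanishing viscosity semigroup, whose properties are listed in \S\,\ref{ss:semigroup}.

Ancona, Caravenna and Marson~\cite[Theorem~5]{ACM} proved that, if each field is piecewise genuinely nonlinear or linearly degenerate, then this solution is continuous outside countably many points and Lipschitz curves. They also described its limits along the curves. Our purpose is to give a simpler proof, based on three observations.
\begin{enumerate}
\item The translate $u(t+h,x+\sigma h)$ is again a solution. By $L^1$ stability, the total variation of $F(u)-\sigma u$ therefore stays small, \emph{forward} in time, near a jump of speed $\sigma$.
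\item For any function of time, an upper bound from the right is also a bound from both sides, except at countably many times. Hence no backward estimate is needed.
\item For a piecewise genuinely nonlinear family, the level sets of $w\mapsto F(w)-\sigma w$ are finite, and consecutive admissible jumps within a level set have the same direction. Near a shock, the solution is thus uniformly close to a monotone staircase. The steps of the staircase are the required curves.
\end{enumerate}
For a linearly degenerate family the level set is a curve. There we replace the third observation by one more forward estimate, obtained by leaving the largest wave out of the Glimm functional.

\subsection{Earlier results on the structure of solutions}

The theorem is the last in the following line of results.
\begin{itemize}
\item DiPerna~\cite{DP} described the singularities of solutions given by the Glimm scheme for genuinely nonlinear systems. Liu~\cite{Liu} treated piecewise genuinely nonlinear systems.
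\item Bressan and LeFloch~\cite{BL} used front tracking to obtain one-sided limits along shock curves, and their stability under approximation. Linearly degenerate fields are included in~\cite[Theorem~10.4]{Bre}.
\item Bianchini and Yu~\cite{BY} extended that method to piecewise genuinely nonlinear conservation laws by splitting fronts into sub-discontinuities. The paper~\cite{ACM} adds a source and linearly degenerate fields.
\end{itemize}
The proofs in~\cite{BY,ACM} select curves of large sub-discontinuities in the approximate solutions, bound their number, and pass to the limit. They then show, by wave balances and a case analysis, that any oscillation away from these curves creates an atom of an interaction--cancellation measure. None of these steps occurs here. We use instead the $L^1$ stability of the semigroup, which in~\cite{ACM} serves only to identify the limit of the scheme. On the other hand, we obtain no information on the pointwise convergence of front tracking.

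Several of our tools are borrowed.
\begin{itemize}
\item Deducing BV bounds from $L^1$ stability by translation is classical for scalar laws. For systems it leads to the tame oscillation estimate of~\cite{BB}.
\item The second observation is a theorem of W.~H.~Young~\cite{Young}. A related argument with forward triangles appears in~\cite[\S\,2]{BY2}.
\item The comparison of blow-ups at nearby points in Lemma~\ref{L:speed} is a standard device of geometric measure theory; compare~\cite{DN,BDL}. Lemma~\ref{L:geom} rests on the usual Lyapunov--Schmidt reduction of the Rankine--Hugoniot equations.
\item Proposition~\ref{P:contact} uses operator splitting as in~\cite{AG,ACM}, and the familiar device of tracking one strong front separately from the weak ones.
\end{itemize}

\subsection{Statement of the structure theorem}

Functions of bounded variation on $\R$ are taken right continuous. For an open set $O$ we write $\TV(v;O)=|Dv|(O)$, and we put
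\[
\D(\delta)=\{v:\R\to\R^N\ :\ \|v\|_\infty+\TV(v;\R)\le\delta\},
\qquad \pi_i(w)=l_i(0)\cdot w .
\]

\begin{definition}
The $i$-th field is \emph{linearly degenerate} if $\nabla\lambda_i\cdot r_i\equiv0$. It is \emph{piecewise genuinely nonlinear} if $Z_i=\{\nabla\lambda_i\cdot r_i=0\}$ is a $C^1$ hypersurface, possibly empty or disconnected, transversal to $r_i$.
\end{definition}

In~\cite{ACM} every rarefaction curve is also required to cross all components of $Z_i$. We shall not need this.

Let $S_i[a](s)$ be the $i$-th Hugoniot curve through $a$, parametrized by $s=\pi_i(S_i[a](s)-a)$, and let $\sigma_i[a](s)$ be the corresponding speed. A pair $[a,b]$ with $b=S_i[a](s)$ and $s\ne0$ is an \emph{$i$-discontinuity} of speed $\sigma=\sigma_i[a](s)$. It is \emph{admissible}, in the sense of Liu, if
\begin{equation}\label{eq:Liu}
\sigma_i[a](s')\ge\sigma\qquad\text{for all $s'$ strictly between $0$ and $s$.}
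\end{equation}
For a piecewise genuinely nonlinear field, equality holds in~\eqref{eq:Liu} at finitely many states $S_i[a](s')$; see Lemma~\ref{L:geom}. We list them in order as $u_1,\dots,u_\ell$ and set $u_0=a$, $u_{\ell+1}=b$. The discontinuity is \emph{simple} if $\ell=0$. Otherwise it is the \emph{composition} of the waves $[u_0,u_1],\dots,[u_\ell,u_{\ell+1}]$.

\begin{theorem}[Global structure]\label{T:main}
Suppose that each field is linearly degenerate or piecewise genuinely nonlinear, and that $g$ is Lipschitz continuous. Let $u:[0,T)\to\D(\delta)$ be an entropy solution of~\eqref{eq:sys}, with $\delta$ small enough. Then there are a countable set $\Theta$ and a countable family $\J$ of Lipschitz curves $x=y(t)$, defined on open intervals, such that $u$ is continuous at every point outside $\Theta\cup\Graph(\J)$.

Let $y\in\J$ and $P=(\ot,\ox)\notin\Theta$, with $\ox=y(\ot)$. Then $u^L=u(\ot,\ox-)$ and $u^R=u(\ot,\ox+)$ form an admissible $i$-discontinuity for some $i$. If $\sigma$ is its speed, then $\dot y(\ot)$ exists and equals $\sigma$. Moreover:
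\begin{itemize}
\item If the $i$-th field is linearly degenerate, or if $[u^L,u^R]$ is simple, then
\[
\lim_{\substack{(t,x)\to P\\ x<y(t)}}u(t,x)=u^L,\qquad
\lim_{\substack{(t,x)\to P\\ x>y(t)}}u(t,x)=u^R .
\]
\item If $[u^L,u^R]$ is the composition of $[u_0,u_1],\dots,[u_\ell,u_{\ell+1}]$, then there are curves $y_1,\dots,y_{\ell+1}\in\J$, not necessarily distinct, such that
\[
y_j(\ot)=\ox,\qquad \dot y_j(\ot)=\sigma,\qquad y_1\le\dots\le y_{\ell+1}\ \text{ near }\ot .
\]
With $y_0=-\infty$ and $y_{\ell+2}=+\infty$, one has
\begin{equation}\label{eq:limits}
\lim_{\substack{(t,x)\to P\\ y_j(t)<x<y_{j+1}(t)}}u(t,x)=u_j
\end{equation}
for each $j=0,\dots,\ell+1$ such that $y_j$ and $y_{j+1}$ do not coincide near $\ot$.
\end{itemize}
\end{theorem}

\section{Known results}

In this section we state the facts that are used without proof. Throughout, $C$ denotes a constant depending only on the system.

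\subsection{The vanishing viscosity semigroup}\label{ss:semigroup}

The semigroup of~\eqref{eq:sys} consists of maps $\PP_t$, $0\le t\le t_0$, defined on some $\D(\delta_0)$. For $g=0$ it is denoted by $\SG_t$. For suitable constants $L,\Lambda>0$ it has the following properties.
\begin{description}
\item[(P1)] The map $t\mapsto\PP_tv$ is continuous into $L^1_\loc$ and is a weak solution with initial datum $v$. The maps $\PP_t$ commute with translations and send $\D(\delta)$ into $\D(L(\delta+t))$. One has $\PP_{t+h}=\PP_t\PP_h$ wherever both sides are defined.
\item[(P2)] $\|\PP_tv-\PP_tw\|_{L^1(x_1+\Lambda t,\,x_2-\Lambda t)}\le L\|v-w\|_{L^1(x_1,x_2)}$.
\item[(P3)] $\|\PP_tv-\SG_tv-tg(v)\|_{L^1(I)}\le Lt^2$ for every interval $I$ of length at most $1$.
\end{description}
The semigroup $\SG_t$ satisfies (P1) and (P2) as well. For Riemann data it gives a self-similar solution whose jumps are admissible~\cite{BB}. An \emph{entropy solution} is a map $u:[0,T)\to\D(\delta)$ such that $u(t+h)=\PP_hu(t)$ for $0\le h\le t_0$.

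This is the framework of~\cite{ACM}. The semigroup is constructed in~\cite{BB} for $g=0$ and in~\cite{Ch1,Ch2} for smooth dissipative sources. For Lipschitz $g$, its existence, stability and tangency estimate are taken as given in~\cite[Theorem~1 and \S\,3]{ACM}, with reference to~\cite{Ch1,Ch2}, and they fix the meaning of ``the entropy solution''. We do the same. The estimates are written there for integrable data and with norms over $\R$; Remark~\ref{R:local} shows that our local form follows.

\subsection{Front tracking for the homogeneous system}\label{ss:ft}

This subsection is needed only for Proposition~\ref{P:contact}.

The Riemann problem with states $a,b$ near the origin is solved by $N$ waves, with intermediate states
\[
a_0=a,\qquad a_k=T_k[a_{k-1}](s_k),\qquad a_N=b .
\]
The map $(s_1,\dots,s_N)\mapsto b$ is bi-Lipschitz, uniformly in $a$. The $k$-wave with left state $a$ and size $s$ has a speed $\vartheta_k[a](s,\xi)$, close to $\lambda_k(0)$, for each $\xi$ between $0$ and $s$. In a linearly degenerate family $T_k=S_k$ and the speed does not depend on $\xi$. One has
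\begin{align}
\big|(T_k[a](s)-a)-(T_k[a'](s)-a')\big|&\le C|s|\,|a-a'|,\label{eq:T}\\
\int\big|\vartheta_k[a](s,\xi)-\vartheta_k[a'](s',\xi)\big|\,d\xi&\le C\big(|s|\,|a-a'|+|s-s'|\big),\label{eq:theta}
\end{align}
the integral being over the common domain. See~\cite[\S\,14]{BB} and~\cite[\S\S\,2--3]{BM}.

Solving the Riemann problems at the finitely many jumps of a step function $v$ gives waves $\alpha$, with positions $x_\alpha$, families $k_\alpha$, sizes $s_\alpha$ and speeds $\vartheta_\alpha(\xi)$. Following~\cite{Bia}, put
\[
V(v)=\sum_\alpha|s_\alpha|,\qquad
Q(v)=\sum_{\substack{x_\alpha<x_\beta\\ k_\alpha>k_\beta}}|s_\alpha s_\beta|
+\frac14\sum_{k_\alpha=k_\beta\le N}\iint|\vartheta_\alpha(\xi)-\vartheta_\beta(\xi')|\,d\xi\,d\xi' .
\]
For a step function $v\in\D(\delta_0)$, the algorithm of Ancona and Marson~\cite{AM}, summarized in~\cite[\S\,3]{BY}, produces step functions $v^\eps(t)$ with the following properties.
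\begin{description}
\item[(F1)] They have the same value at $-\infty$ as $v$, and converge to $\SG_tv$ in $L^1_\loc$ as $\eps\to0$. Each front is either a single wave or non-physical. Non-physical fronts enter $V$ and $Q$ as an $(N+1)$-th family, and their total strength is at most $\eps$.
\item[(F2)] At $t=0$ the waves of $v$ are cut into fronts, which alters neither $V$ nor $Q$. A wave of a linearly degenerate family is never cut, at $t=0$ or later.
\item[(F3)] Fronts interact two at a time, finitely often, and outgoing fronts of the same family have the same sign. If $s_k^-$ and $s_k^+$ are the sums of the sizes of the incoming and of the outgoing $k$-fronts, then~\cite[Lemmas~1 and~5]{AM}
\[
\sum_{k=1}^{N+1}|s_k^+-s_k^-|\le C_1(Q^--Q^+),
\]
where $Q^\mp$ are the values of $Q$ before and after the interaction, and $C_1$ is a constant.
\end{description}

\section{Estimates forward in time}

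From now on $u$ is a fixed entropy solution. For a point $P=(\ot,\ox)$ and small $\rho>0$ we write
\begin{gather*}
u^L=u(\ot,\ox-),\qquad u^R=u(\ot,\ox+),\qquad I_\rho=(\ox-\rho,\ox+\rho),\\
\omega(\rho)=\rho+\TV\big(u(\ot);I_{3\rho}\setminus\{\ox\}\big).
\end{gather*}
Note that $\omega(\rho)\to0$ as $\rho\to0$. In an upper limit as $t\to\ot$, the value $t=\ot$ is allowed.

\subsection{Points on a time line and blow-ups}

Apply (P2) to $u(t)$ and its space translates, and pass to the limit in the difference quotients. This gives
\begin{equation}\label{eq:tame}
\TV\big(u(t+h);(x_1+\Lambda h,x_2-\Lambda h)\big)\le L\,\TV\big(u(t);(x_1,x_2)\big).
\end{equation}
If $H$ is Lipschitz, the mean of $H(u(t))$ over $I_\rho$ is continuous in $t$. Therefore
\begin{equation}\label{eq:crit}
\lim_{\rho\to0}\ \limsup_{t\to\ot}\ \TV\big(H(u(t));I_\rho\big)=0
\quad\Longrightarrow\quad H(u)\text{ is continuous at }P .
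\end{equation}

\begin{lemma}\label{L:line}
Each line $t=\ot$ contains at most countably many discontinuity points of the function $(t,x)\mapsto u(t,x)$.
\end{lemma}

\begin{proof}
Choose $t_n<\ot$ tending to $\ot$, or $t_n=0$ if $\ot=0$, so that $|D_xu(t_n)|$ converges weakly$^*$ to a finite measure $\mu$. By~\eqref{eq:tame} with initial time $t_n$,
\[
\limsup_{t\to\ot}\TV(u(t);I_\rho)\le L\,\mu\big(\overline{I_{2\rho}}\big).
\]
By~\eqref{eq:crit}, $u$ is continuous at $(\ot,\ox)$ unless $\ox$ is an atom of $\mu$.
\end{proof}

Let $U_P$ be the solution of the homogeneous Riemann problem with states $u^L,u^R$. Extend $u$ by zero for $t\ge T$, and set $u_{P,\rho}(t,x)=u(\ot+\rho t,\ox+\rho x)$. By (P3), and by (P2) for $\SG$ applied to $u(\ot)$ and to the Riemann datum,
\begin{equation}\label{eq:blow}
u_{P,\rho}(t,\cdot)\to U_P(t,\cdot)\quad\text{in }L^1_\loc\text{ as }\rho\to0,\quad\text{for every }t\ge0 .
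\end{equation}
We call $\sigma\in[-\Lambda,\Lambda]$ a \emph{speed at $P$} if $U_P(t,x)=U_P(0,x-\sigma t)$. When $u^L=u^R$, every $\sigma\in[-\Lambda,\Lambda]$ is a speed. When $u^L\ne u^R$ and $\sigma$ is a speed, $[u^L,u^R]$ is an admissible discontinuity of speed $\sigma$.

\begin{lemma}\label{L:speed}
All but countably many points have a speed.
\end{lemma}

\begin{proof}
Let $X=L^1_\loc([0,\infty)\times\R)$ and $u_{P,0}=U_P$. By~\eqref{eq:blow}, the path $\rho\mapsto u_{P,\rho}$ belongs to the separable metric space $C([0,1];X)$. Suppose that uncountably many points have no speed. An uncountable subset of $\R^2\times C([0,1];X)$ has a non-isolated point. Hence there are a point $P$ with no speed and points $P_n\ne P$ such that $P_n\to P$ and $u_{P_n,\rho}\to u_{P,\rho}$ uniformly in $\rho$.

Take $\rho_n=|P_n-P|$. Both $u_{P_n,\rho_n}$ and $u_{P,\rho_n}$ converge to $U_P$, and one is the translate of the other by a unit vector with nonnegative time component. Along a subsequence these vectors converge to some $e$, and $U_P(\cdot+e)=U_P$. By self-similarity, $U_P(\cdot+he)=U_P$ for all $h>0$. If $e$ is horizontal, then $u^L=u^R$. Otherwise $U_P$ is a travelling wave. In both cases $P$ has a speed, a contradiction.
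\end{proof}

\subsection{The flux in the frame of a jump}

Put $H_\sigma(w)=F(w)-\sigma w$. The following is the main estimate.

\begin{proposition}\label{P:flux}
If $\sigma$ is a speed at $P$, then
\[
\TV\big(H_\sigma(u(t));I_\rho\big)\le C\omega(\rho)\qquad\text{for }\ \ot\le t\le\ot+\rho/\Lambda .
\]
\end{proposition}

\begin{proof}
Let $\Delta_h(t)=u(t+h,\cdot+\sigma h)-u(t,\cdot)$ for $h>0$.

\step1{Differences and total variation}
The weak form of~\eqref{eq:sys} gives, in the sense of distributions,
\[
\Delta_h(t)=\int_0^h\big(g(u)-\partial_xH_\sigma(u)\big)(t+\tau,\cdot+\sigma\tau)\,d\tau .
\]
In particular $\Delta_h(t)/h\to g(u(t))-\partial_xH_\sigma(u(t))$ as $h\to0$. For every bounded open interval $I$, and every $|\sigma|\le\Lambda$, we obtain
\begin{align}
\|\Delta_h(t)\|_{L^1(I)}&\le h\sup_{0\le\tau\le h}\TV\big(H_\sigma(u(t+\tau));I+\sigma\tau\big)+Ch|I|,\label{eq:upper}\\
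\TV\big(H_\sigma(u(t));I\big)&\le\liminf_{h\to0}\frac1h\|\Delta_h(t)\|_{L^1(I)}+C|I| .\label{eq:lower}
\end{align}

\step2{Estimate at time $\ot$}
By~\eqref{eq:blow} and the definition of speed,
\[
\frac1h\|\Delta_h(\ot)\|_{L^1(I_{2\Lambda h})}\ \longrightarrow\ \int_{-2\Lambda}^{2\Lambda}|U_P(1,x+\sigma)-U_P(0,x)|\,dx=0 .
\]
Let $I$ be either component of $I_{2\rho}\setminus\overline{I_{2\Lambda h}}$, with $2\Lambda h\le\rho$. For $0\le\tau\le h$, the interval $I+\sigma\tau$, enlarged by $\Lambda\tau$ at both ends, lies in $I_{3\rho}\setminus\{\ox\}$. Hence~\eqref{eq:upper} and~\eqref{eq:tame} give $\|\Delta_h(\ot)\|_{L^1(I)}\le Ch\,\omega(\rho)$. Altogether,
\[
\limsup_{h\to0}\frac1h\|\Delta_h(\ot)\|_{L^1(I_{2\rho})}\le C\omega(\rho).
\]

\step3{Later times}
Since $\Delta_h$ is the difference of two entropy solutions, (P2) gives $\|\Delta_h(t)\|_{L^1(I_\rho)}\le L\|\Delta_h(\ot)\|_{L^1(I_{2\rho})}$. Now apply~\eqref{eq:lower}.
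\end{proof}

\subsection{Contact discontinuities do not spread}

For an open interval $I$, let
\[
\TV^*(v;I)=\inf_{y\in\R}\TV(v;I\setminus\{y\})
\]
be the total variation without the largest jump. It is lower semicontinuous in $L^1_\loc$. Indeed, along a subsequence the omitted points converge to some $y\in[-\infty,\infty]$, and $\TV$ is lower semicontinuous on open sets compactly contained in $I\setminus\{y\}$.

\begin{proposition}\label{P:contact}
If $[u^L,u^R]$ is an $i$-discontinuity and the $i$-th field is linearly degenerate, then
\[
\TV^*(u(t);I_\rho)\le C\omega(\rho)\qquad\text{for }\ \ot\le t\le\ot+\rho/\Lambda .
\]
\end{proposition}

\begin{proof}
Let $V_*$ be the sum $V$ with the strongest $i$-wave, if there is one, left out. Put $\Upsilon=V+C_1Q$ and $\Upsilon_*=V_*+C_1Q$.

\step1{Homogeneous evolution}
Along front tracking, $\Upsilon$ does not increase, by (F2) and (F3). The same is true of $\Upsilon_*$. Indeed, if the omitted front does not take part in an interaction, we omit it again afterwards. If it does take part, we omit the outgoing $i$-front, of which there is at most one by (F2). The other outgoing fronts then have total strength
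\[
\sum_{k\ne i}|s_k^+|\le\sum_{k\ne i}|s_k^-|+C_1(Q^--Q^+).
\]
In both cases $V_*$ increases by at most $C_1(Q^--Q^+)$.

Resolving the non-physical fronts into waves changes $V$, $V_*$ and $Q$ by $O(\eps)$. Given a step function $v$ and a time step $\tau$, take $\eps$ small and stop the algorithm at a non-interaction time close to $\tau$. We obtain a step function $w$ with
\[
\|w-\SG_\tau v\|_{L^1(I_{2\rho})}\le\tau^2,\qquad
\Upsilon(w)\le\Upsilon(v)+\tau,\qquad\Upsilon_*(w)\le\Upsilon_*(v)+\tau .
\]

\step2{Effect of the source}
Let $(a,b)$ be a jump of $w$, with wave sizes $s\in\R^N$. Let $(a',b')$ be the corresponding jump of $w+\tau g(w)$, with sizes $s'$. Waves of sizes $s$ issuing from $a'$ end at some state $b''$. By~\eqref{eq:T}, and because $g$ is Lipschitz,
\[
|(b''-a')-(b-a)|\le C\tau|s|,\qquad |(b'-a')-(b-a)|\le C\tau|s| .
\]
Thus $|s'-s|\le C|b'-b''|\le C\tau|s|$. The intermediate states move by $O(\tau)$, so by~\eqref{eq:theta} the speeds change by $O(\tau|s|)$ in $L^1$. Summing over the jumps, we see that $V$, $V_*$ and $Q$ change by $O(\tau)$.

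\step3{Conclusion}
Let $t>\ot$ and $\tau=(t-\ot)/n$. Choose a step function $v_0\in\D(\delta)$ with the jump $[u^L,u^R]$ at $\ox$, such that
\[
\TV(v_0;\R\setminus\{\ox\})\le\omega(\rho),\qquad\|v_0-u(\ot)\|_{L^1(I_{2\rho})}\le\tau .
\]
The jump at $\ox$ is a single $i$-wave of constant speed, so its term with itself in $Q$ vanishes. Therefore $\Upsilon_*(v_0)\le C\omega(\rho)$.

Obtain $v_{m+1}$ from $v_m$ by Steps~1 and~2. Each time, $\Upsilon$, $\Upsilon_*$ and $|v_m(-\infty)|$ increase by at most $C\tau$. Thus $v_m\in\D(C(\delta+\rho))$ for $m\le n$, which justifies the iteration for small $\delta$ and $\rho$. Moreover,
\[
\TV^*(v_n;I_\rho)\le C\,\Upsilon_*(v_n)\le C\omega(\rho).
\]
Since $\|\SG_\tau v_m-v_m\|_{L^1}\le C\tau$, property (P3) gives $\|v_{m+1}-\PP_\tau v_m\|_{L^1(I_{2\rho})}\le C\tau^2$. By (P2),
\begin{equation}\label{eq:tele}
\|v_n-u(t)\|_{L^1(I_\rho)}\le L\tau+\sum_{m=1}^{n}\big\|\PP_{(n-m)\tau}v_m-\PP_{(n-m)\tau}\PP_\tau v_{m-1}\big\|_{L^1(I_\rho)}\le C\tau .
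\end{equation}
Let $n\to\infty$ and use the lower semicontinuity of $\TV^*$.
\end{proof}

\begin{remark}\label{R:local}
Suppose that (P2) and (P3) are given only for integrable data and with norms over $\R$. The bound on $\Upsilon$ above uses neither them nor linear degeneracy. By approximation, it shows that the products $((\mathrm{Id}+\tau g)\circ\SG_\tau)^mv$ keep small total variation for a short time. The sum in~\eqref{eq:tele}, with norms over $\R$, shows that they converge to $\PP_tv$ when $m\tau=t$ and $\tau\to0$. Hence $\PP$ inherits the finite propagation speed of $\SG$, and the local estimates follow by truncating the data.
\end{remark}

\section{Proof of the global structure of solutions}

We now prove Theorem~\ref{T:main}, in the following order.
\begin{itemize}
\item[\S\,\ref{ss:sets}] defines $\Theta$ and $\J$ and makes the estimates two-sided.
\item[\S\,\ref{ss:cont}] treats continuity points.
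\item[\S\,\ref{ss:stair}] shows that $u$ is close to a staircase near a jump.
\item[\S\,\ref{ss:curves}] deduces the properties of the curves.
\item[\S\,\ref{ss:geom}] proves the geometric lemma used in \S\,\ref{ss:stair}.
\end{itemize}

\subsection{The exceptional set and the discontinuity curves}\label{ss:sets}

Young's theorem~\cite{Young} states that, for any real function $\psi$ on an interval,
\begin{equation}\label{eq:Young}
\limsup_{t\to\ot}\psi(t)=\limsup_{t\downarrow\ot}\psi(t)
\end{equation}
for all but countably many $\ot$. The proof is short. If a rational $q$ lies strictly between the two sides, then $\ot$ is the left endpoint of a component of the complement of $\overline{\{\psi>q\}}$, and there are countably many such endpoints.

Call a time $\ot>0$ \emph{regular} if every point of the line $t=\ot$ has a speed, and~\eqref{eq:Young} holds for all the functions
\[
t\mapsto\TV\big(H_q(u(t));I\big),\qquad t\mapsto\TV^*(u(t);I),
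\]
where $q$ and the endpoints of $I$ are rational. By Lemma~\ref{L:speed}, all but countably many times are regular. At a regular time every jump of $u(t)$ is admissible.

Let $\ot$ be regular. Given $\rho$, take a rational interval between $I_{\rho/2}$ and $I_\rho$, and a rational $q$ with $|q-\sigma|\le\rho$. Propositions~\ref{P:flux} and~\ref{P:contact} then become two-sided:
\begin{align}
\lim_{\rho\to0}\ \limsup_{t\to\ot}\ \TV\big(H_\sigma(u(t));I_\rho\big)&=0&&\text{if $\sigma$ is a speed at $P$},\label{eq:A}\\
\lim_{\rho\to0}\ \limsup_{t\to\ot}\ \TV^*(u(t);I_\rho)&=0&&\text{at a linearly degenerate jump}.\label{eq:B}
\end{align}
By~\eqref{eq:crit} and~\eqref{eq:A}, \emph{$H_\sigma(u)$ is continuous at $P$ for every speed $\sigma$ at $P$.}

\begin{definition}\label{D:J}
The family $\J$ consists of the Lipschitz curves $y:(t_1,t_2)\to(x_1,x_2)$, with $t_1,t_2,x_1,x_2$ rational, that have the following property. There are an index $i$, a rational $\theta$ and $\eta>0$ such that, in the rectangle $(t_1,t_2)\times(x_1,x_2)$, one has $\pi_i(u)\ge\theta+\eta$ on one side of $y$ and $\pi_i(u)\le\theta-\eta$ on the other.

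The set $\Theta$ consists of the points at non-regular times that are discontinuity points of $u$ or lie on a curve of $\J$.
\end{definition}

A curve of $\J$ is determined by the rectangle, $i$ and $\theta$. Hence $\J$ is countable, and by Lemma~\ref{L:line} so is $\Theta$. At non-regular times the theorem holds by the definition of $\Theta$. It remains to consider a point $P=(\ot,\ox)$ with $\ot$ regular.

\subsection{Continuity points}\label{ss:cont}

Suppose that $u^L=u^R$. Then $0$ and $\Lambda$ are both speeds at $P$, so $u=(H_0(u)-H_\Lambda(u))/\Lambda$ is continuous at $P$. No curve of $\J$ passes through $P$.

\subsection{Jump points: the staircase}\label{ss:stair}

Suppose that $u^L\ne u^R$. Then $[u^L,u^R]$ is an admissible $i$-discontinuity, with speed $\sigma$ and states $u_0,\dots,u_{\ell+1}$. If the field is linearly degenerate we set $\ell=0$, $u_0=u^L$ and $u_1=u^R$.

\begin{lemma}\label{L:stair}
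For every small $\eps>0$ there is $\rho>0$ with the following property. For all $t$ near $\ot$ there are points $y_1(t)\le\dots\le y_{\ell+1}(t)$ in $I_\rho$ such that, with $y_0=-\infty$ and $y_{\ell+2}=+\infty$,
\[
|u(t,x)-u_j|\le\eps\qquad\text{whenever }x\in I_{2\rho}\text{ and }y_j(t)\le x<y_{j+1}(t).
\]
\end{lemma}

\begin{proof}
\textbf{Case 1: piecewise genuinely nonlinear field.}
Let $B$ be a closed ball of radius $C\delta$ about the origin that contains the range of $u$ and the states $u_j$. Put
\begin{equation}\label{eq:Sigma}
\Sigma=\{w\in B\ :\ H_\sigma(w)=H_\sigma(u^L)\}.
\end{equation}
By Lemma~\ref{L:geom} below, $\Sigma$ is finite and totally ordered by $\pi_i$. By the Rankine--Hugoniot relation, its points from $u^L$ to $u^R$ are exactly $u_0,\dots,u_{\ell+1}$.

Take $\eps$ so small that the closed $\eps$-balls about the points of $\Sigma$ are disjoint. Since~\eqref{eq:Liu} is preserved in the limit, we may also require the following: if an admissible discontinuity leads from the ball about $a\in\Sigma$ to the ball about a different $b\in\Sigma$, then $[a,b]$ is admissible.

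Because $H_\sigma(u)$ is continuous at $P$, the solution takes values in these balls for $x\in I_{3\rho}$ and $t$ near $\ot$, if $\rho$ is small. Let $\hat u(t,x)\in\Sigma$ be the centre of the ball containing $u(t,x)$. It is a Lipschitz function of $u$ with finite range. Thus $\hat u(t)$ is a right continuous step function, and it depends continuously on $t$ in $L^1(I_{3\rho})$. At regular times its jumps are admissible, so $\pi_i(\hat u(t))$ is monotone by Lemma~\ref{L:geom}. Regular times are dense, so it is monotone for all $t$ near $\ot$.

For small $\rho$, the function $\hat u(\ot)$ equals $u^L$ to the left of $\ox$ and $u^R$ to the right. Let $t$ be close to $\ot$. By $L^1$ continuity, $\hat u(t)$ takes the value $u^L$ both in $(\ox-3\rho,\ox-2\rho)$ and in $(\ox-\rho,\ox)$, and the value $u^R$ in the two symmetric intervals. By monotonicity, on $I_{2\rho}$ it runs through $u_0,\dots,u_{\ell+1}$ in order, possibly skipping intermediate values, and all its jumps there lie in $I_\rho$.

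\smallskip\noindent
\textbf{Case 2: linearly degenerate field.}
Let $2\eps<|u^R-u^L|$. By~\eqref{eq:B}, for small $\rho$ and $t$ near $\ot$ there is a point $y_1(t)$ with
\[
\TV\big(u(t);I_{2\rho}\setminus\{y_1(t)\}\big)<\eps/2 .
\]
By $L^1$ continuity there are $x'<\ox<x''$ in $I_\rho\setminus\{y_1(t)\}$ with $|u(t,x')-u^L|<\eps/2$ and $|u(t,x'')-u^R|<\eps/2$. The point $y_1(t)$ must lie between $x'$ and $x''$, and the claim follows.
\end{proof}

\subsection{Jump points: the curves}\label{ss:curves}

Fix $\eps$ in Lemma~\ref{L:stair} so small that the closed $\eps$-balls about $u_0,\dots,u_{\ell+1}$ have disjoint images under $\pi_i$. Choose a rational $\theta_j$ in the gap between the images of the balls about $u_{j-1}$ and $u_j$. There is $\eta>0$ such that, for $t$ near $\ot$, the function $\pi_i(u(t))-\theta_j$ has modulus at least $\eta$ on $I_{2\rho}$ and changes sign exactly at $y_j(t)$, always in the same direction. In particular $y_j(\ot)=\ox$.

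\step1{The curves $y_j$ belong to $\J$}
Between $y_j(t)$ and $y_j(t+h)$, the functions $\pi_i(u(t))$ and $\pi_i(u(t+h))$ differ by at least $2\eta$. By~\eqref{eq:upper} with $\sigma=0$,
\[
2\eta\,|y_j(t+h)-y_j(t)|\le C\|u(t+h)-u(t)\|_{L^1(I_\rho)}\le Ch .
\]
So $y_j$ is Lipschitz. Restricted to a small rational interval about $\ot$, it satisfies Definition~\ref{D:J}, with $(x_1,x_2)$ any rational interval between $I_\rho$ and $I_{2\rho}$. Hence $P\in\Graph(\J)$. Together with \S\,\ref{ss:cont}, this proves that $u$ is continuous outside $\Theta\cup\Graph(\J)$.

\step2{Their slope}
Let $0<\rho'<\rho$. For $t$ and $t+h$ close to $\ot$, both $y_j(t)$ and $y_j(t+h)-\sigma h$ lie in $I_{\rho'}$. The same argument, now with the speed $\sigma$, gives
\begin{align*}
2\eta\,|y_j(t+h)-y_j(t)-\sigma h|&\le C\|\Delta_h(t)\|_{L^1(I_{\rho'})}\\
&\le Ch\Big(\rho'+\sup_{0\le\tau\le h}\TV\big(H_\sigma(u(t+\tau));I_{2\rho'}\big)\Big).
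\end{align*}
Take $t=\ot$ or $t+h=\ot$. Letting $h\to0$ and then $\rho'\to0$, we get $\dot y_j(\ot)=\sigma$ from~\eqref{eq:A}.

\step3{The limits}
Since Lemma~\ref{L:stair} holds with arbitrarily small $\eps$, every cluster value of $u$ at $P$ is one of $u_0,\dots,u_{\ell+1}$. Between $y_j$ and $y_{j+1}$ the solution stays in the ball about $u_j$, which contains no other of these states. This proves~\eqref{eq:limits}.

\step4{An arbitrary curve through $P$}
Let $y\in\J$ pass through $P$. By Definition~\ref{D:J}, the jump of $u(t)$ at $y(t)$ is bounded away from zero. By Step~3, the jumps off the curves $y_j$ tend to zero as one approaches $P$. Therefore
\[
y(t)\in\{y_1(t),\dots,y_{\ell+1}(t)\}\qquad\text{for all $t$ near $\ot$}.
\]
It follows that $\dot y(\ot)=\sigma$. If $\ell=0$, then $y=y_1$ near $\ot$, and~\eqref{eq:limits} gives the two one-sided limits along $y$. This proves Theorem~\ref{T:main}, given Lemma~\ref{L:geom}.\qed

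\subsection{A geometric lemma on piecewise genuinely nonlinear fields}\label{ss:geom}

\begin{lemma}\label{L:geom}
Let the $i$-th field be piecewise genuinely nonlinear, and let $[u^L,u^R]$ be an $i$-discontinuity of speed $\sigma$ with $|u^L|,|u^R|\le\delta$. Then the set $\Sigma$ in~\eqref{eq:Sigma} is finite, and $\pi_i$ is injective on it. If $a,b,c\in\Sigma$ and both $[a,b]$ and $[b,c]$ are admissible, then $\pi_i(b-a)$ and $\pi_i(c-b)$ have the same sign.
\end{lemma}

\begin{proof}
We have $\sigma=\lambda_i(0)+O(\delta)$, and $A(0)-\lambda_i(0)$ maps $\ker\pi_i$ bijectively onto itself. By the implicit function theorem, the equations
\begin{equation}\label{eq:red}
H_\sigma(w)-H_\sigma(u^L)=\varphi\,r_i(0),\qquad\pi_i(w)=\xi
\end{equation}
determine smooth functions $w(\xi)$ and $\varphi(\xi)$, uniquely in a neighbourhood of the origin independent of $\delta$. Every point of $\Sigma$ has the form $w(\xi)$ with $\varphi(\xi)=0$. In particular $\pi_i$ is injective on $\Sigma$.

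\step1{The critical points of $\varphi$ are isolated}
Differentiating~\eqref{eq:red} gives $(A(w)-\sigma)w'=\varphi'r_i(0)$. At a critical point, therefore, $\sigma=\lambda_i(w)$ and $w'=\kappa r_i(w)$ with $\kappa\ne0$. Differentiating again and multiplying by $l_i(w)$, we find at such a point
\begin{equation}\label{eq:second}
\varphi''\;l_i(w)\cdot r_i(0)=l_i(w)\cdot D^2F(w)(w',w')=\kappa^2\,\nabla\lambda_i(w)\cdot r_i(w).
\end{equation}
Let $\xi_0$ be a critical point. Either $w(\xi_0)\notin Z_i$, or the curve $w$ is transversal to $Z_i$ at $\xi_0$. In both cases $\nabla\lambda_i\cdot r_i$ has a strict constant sign along $w$ on a small open interval on either side of $\xi_0$. By~\eqref{eq:second}, $\varphi''$ has that sign at all critical points in the interval, so there is at most one of them. Thus $\xi_0$ is isolated. By Rolle's theorem the zeros of $\varphi$ are isolated too, and $\Sigma$ is finite.

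\step2{The sign of $\varphi$ determines the direction of a jump}
Let $[a,b]$ be admissible, with $a,b\in\Sigma$. Its speed is $\sigma$, so it belongs to the $i$-th family. For $s$ strictly between $0$ and $\pi_i(b-a)$, put $\tilde w=S_i[a](s)$ and $\xi=\pi_i(a)+s$. By~\eqref{eq:red} and the Rankine--Hugoniot relation,
\[
\varphi(\xi)\,r_i(0)=\big(\sigma_i[a](s)-\sigma\big)(\tilde w-a)+M\big(w(\xi)-\tilde w\big),
\]
where $M=A(0)-\lambda_i(0)+O(\delta)$ is the mean of $A-\sigma$ on the segment from $\tilde w$ to $w(\xi)$. The last term lies in the hyperplane $M(\ker\pi_i)$, which is annihilated by a covector $l=l_i(0)+O(\delta)$. Since $\tilde w-a=s\,(r_i(0)+O(\delta))$, multiplication by $l$ gives
\[
\varphi(\xi)=(1+O(\delta))\,\big(\sigma_i[a](s)-\sigma\big)\,s .
\]
By~\eqref{eq:Liu}, $\pi_i(b-a)\,\varphi\ge0$ between $\pi_i(a)$ and $\pi_i(b)$.

If $[b,c]$ were admissible with the opposite direction, $\varphi$ would vanish on an interval with endpoint $\pi_i(b)$. This contradicts Step~1.
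\end{proof}

\section{Notation}

\noindent
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
$\PP_t$, $\SG_t$ & Semigroups with and without the source, \S\,\ref{ss:semigroup}.\\
$S_i$, $\sigma_i$ & Hugoniot curve and speed of the $i$-th family.\\
$\pi_i$ & The coordinate $w\mapsto l_i(0)\cdot w$.\\
$H_\sigma$ & The flux $F(w)-\sigma w$ in a frame of speed $\sigma$.\\
$I_\rho$, $\omega(\rho)$ & Interval of radius $\rho$ about $\ox$, and modulus of the variation beside $\ox$.\\
$U_P$ & Riemann solution for the one-sided limits of $u(\ot)$ at $\ox$.\\
$\TV^*$ & Total variation without the largest jump.\\
$V$, $Q$ & Total wave strength and interaction potential, \S\,\ref{ss:ft}.\\
$\J$, $\Theta$ & Discontinuity curves and exceptional points, Definition~\ref{D:J}.
\end{tabular}

\end{document}
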